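# Random Weights and the $K/2$ Degrees of Freedom of the $K$ User Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cadambe and Jafar showed that the frequency selective $K$ user interference channel almost surely has $K/2$ degrees of freedom. We give a short proof by counting and one union bound. Every transmitter sends a weighted sum of symbols from one fixed finite alphabet. The weights are shared by all users, which preserves interference alignment, and they are drawn at random, which keeps the received points apart. The proof uses no symbol extension, rank computation or matching of channel states, and no result from Diophantine approximation or fractal geometry. The randomness of the channel enters once, through the fact that a continuous random variable avoids a countable set. The argument works within a single frequency slot, so it also proves the stronger theorem for constant channels, whose earlier proofs rest on deep external results.

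## I. Introduction

When $K$ transmitter-receiver pairs share a wireless medium, taking turns gives each pair a fraction $1/K$ of its interference-free rate at high signal to noise ratio (SNR). Høst-Madsen and Nosratinia [2] showed that no scheme can give every pair more than one half. Cadambe and Jafar [1] then proved that one half is attainable for every $K$, if the channel coefficients are drawn from a continuous distribution in each frequency slot. This theorem is the basic example of interference alignment, and it is worth knowing how little its proof requires.

An achievability proof must confine the interference to a small part of each receiver's signal space, and it must keep the desired signal distinguishable from that interference. In [1] the first task is done by beamforming along monomials in the channel gains, over a long extension of the channel. The second is done by proving that certain large random matrices are nonsingular and then zero forcing. The simplest version of this argument that we know is in Jafar's tutorial [3, Sec. 4.6]. It streamlines the construction but retains the extension and the rank argument.

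Ergodic alignment, due to Nazer, Gastpar, Jafar and Vishwanath [4], repeats each symbol over two channel states in which the interference cancels. It assumes uniform phases, a restriction relaxed by Geng and Jafar [5]. The cancellation is immediate, but the exact partner of a state occurs with probability zero. A complete proof therefore quantizes the states, shows that almost all of them can be matched, and bounds the leftover interference. Unlike the proof in [1], it also lets the number of slots tend to infinity before the SNR does. Both approaches work by relating different slots to one another, which raises our first question.

**Question 1:** *Is there a short proof that treats each slot separately, with no matrices to invert and no states to match?*

A single slot is a constant channel, and constant channels are known to have $K/2$ degrees of freedom almost everywhere. The known proofs, however, are harder. Etkin and Ordentlich [6] treated a special family of channels using Roth's theorem. Motahari, Oveis-Gharan, Maddah-Ali and Khandani [7] treated almost all real channels using a Khintchine–Groshev theorem for manifolds, and Wu, Shamai and Verdú [8] recast that result in terms of information dimension. Stotz and Bölcskei [9], followed by Gül, Stotz, Jafar, Bölcskei and Shamai [10], obtained explicit sufficient conditions from Hochman's theorem on self-similar measures [11]. In each case it is easy to see that the relevant received points are distinct. The deep theorem is needed to show that they can still be told apart in noise.

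**Question 2:** *Can distinct received points be turned into well separated ones by elementary means, with no loss in degrees of freedom?*

### A. Overview of Results

Both questions have affirmative answers. Theorem 1 is the main theorem of [1], with the addition that it holds for every fixed number of frequency slots. Its achievability part follows at once from Theorem 2, a deterministic statement about one slot, which we prove in three steps.

1. Find an alphabet that the cross links barely enlarge.
2. Choose weights for superposing many symbols from this alphabet.
3. Decode to the nearest point.

The closest earlier work is [10]. For real channels, Theorem 2 is contained in the sufficiency result of that paper, whose authors also note that it extends to complex channels. Step 1 is their Lemma 1 with signed coefficients, and the monomials in it go back to [1]. Step 3 is the usual passage from minimum distance to rate, as in [6], [7]. The converse is the known bound of [2], which we prove in the Appendix for completeness.

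Our contribution is Step 2. The inputs in [8]–[10] superpose symbols with geometric weights $1,\lambda,\lambda^2,\ldots$. We use independent random weights, and a comparison of the areas of two discs then replaces Hochman's theorem. Separating a finite set by a random linear map is an old device, familiar from random linear codes and from analog compression [12]. We have not seen it used for this purpose in interference alignment.

The proofs compare as follows.

| Proof | Slots coded together | What recovery of the desired signal rests on |
|---|---|---|
| Linear [1], [3] | unboundedly many as $K/2$ is approached | almost sure rank of monomial matrices |
| Ergodic [4], [5] | pairs, drawn from an unbounded pool | quantization, typicality and matching of states |
| Real [7], [8] | one | Diophantine approximation on manifolds |
| Self-similar [9], [10] | one | information dimension and Hochman's theorem |
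| This paper | one | a union bound |

Relative to [7]–[10], the saving is a deep theorem. Relative to the proof in [3], which is already short, the saving is in apparatus more than in lines, and the conclusion is stronger. We never show that any monomials are independent, and we never need the exact size of the alphabet.

## II. System Model

We use the model of [1], with $K\ge2$ single antenna users. In frequency slot $f$ and time slot $t$, receiver $k$ observes

$$
Y_k(f,t)=\sum_{j=1}^K h_{kj}(f)X_j(f,t)+Z_k(f,t).
$$

The noise samples are independent complex Gaussians with mean zero and variance one. The gains $h_{kj}(f)$ do not change with time and are known to every node. They are i.i.d. with a continuous distribution, by which we mean only that no single value has positive probability. They satisfy $0<h_{\min}\le|h_{kj}(f)|\le h_{\max}<\infty$. We call $h_{kk}$ a *direct gain* and $h_{kj}$, $j\ne k$, a *cross gain*.

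Transmitter $k$ encodes a message $W_k$ for receiver $k$, and the messages are independent and uniform. A code occupying the first $F$ frequency slots and $T$ time slots has rates $R_k=\log|W_k|/(FT)$, where $|W_k|$ is the number of possible messages. Its total transmit power, averaged over the $FT$ channel uses, is at most $\rho$. Logarithms are to base 2.

Let $\mathcal C(\rho)$ be the closure of the set of rate tuples attainable with vanishing error probability as $FT\to\infty$. Let $\mathcal C_F(\rho)\subseteq\mathcal C(\rho)$ be the corresponding region when $F$ is held fixed.

Besides Fano's inequality and elementary properties of entropy, we use one textbook fact [13, Ch. 6].

**Coding theorem.** *If independent inputs $U_1,\ldots,U_K$ to a discrete memoryless interference channel produce outputs $V_1,\ldots,V_K$, then any rates $R_k<I(U_k;V_k)$ are simultaneously achievable.*

This is Shannon's theorem applied to each link, with the other users' random codewords regarded as noise.

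### A. Degrees of Freedom

As in [1], the degrees of freedom region $\mathcal D$ consists of the vectors $\mathbf d\in\mathbb R_+^K$ such that

$$
\mathbf w\cdot\mathbf d\le\limsup_{\rho\to\infty}\ \sup_{\mathbf R\in\mathcal C(\rho)}\frac{\mathbf w\cdot\mathbf R}{\log\rho}
\qquad\text{for all }\mathbf w\in\mathbb R_+^K. \tag{1}
$$

Using $\mathcal C_F(\rho)$ in place of $\mathcal C(\rho)$ defines $\mathcal D_F\subseteq\mathcal D$.

## III. Interference Alignment through Common Weights: An Example

This section is motivation only and is not used in the proofs.

Consider one slot in which every cross gain is $1$ and every direct gain is an irrational number $h$, as in [6]. Let each user $j$ send an integer $a_j$ between $0$ and $Q$. Without noise, receiver $k$ sees $ha_k+b$, where $b$ is an integer between $0$ and $(K-1)Q$. This number determines $a_k$. Each user has about $Q$ inputs and each receiver has about $KQ^2$ outputs, which suggests one half of a degree of freedom when $Q$ is large.

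The usual way to exploit a growing SNR is to increase $Q$. The smallest gap between outputs then shrinks at a speed that depends on how well rationals approximate $h$. This is where number theory enters.

We keep $Q$ fixed, so that the smallest gap is a constant $c>0$, and increase the number of symbols. User $j$ sends $\theta_1a_{j1}+\cdots+\theta_La_{jL}$. Because all users have the same weights, the channel acts on each layer separately, and receiver $k$ sees

$$
\theta_1(ha_{k1}+b_1)+\cdots+\theta_L(ha_{kL}+b_L).
$$

If user $k$ changes any symbol, at least one bracket changes by $c$ or more. The random weight on that one bracket makes the two outputs unlikely to be close, whatever happens in the other layers. So the transmitters pay for the smallness of $c$ once, rather than once per layer, and the cost becomes negligible as $L\to\infty$.

## IV. Degrees of Freedom for the $K$ User Interference Channel

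**Theorem 1.** *Almost surely,*

$$
\max_{\mathbf d\in\mathcal D}\ (d_1+\cdots+d_K)=K/2,
$$

*and the maximum is attained at $(1/2,\ldots,1/2)$. The same holds for $\mathcal D_F$, for every $F\ge1$.*

The converse is in the Appendix. Achievability comes from the following statement about a single slot.

**Theorem 2.** *Let $(h_{kj})$ be a fixed complex $K\times K$ channel matrix, and let $\mathbb F$ be the subfield of $\mathbb C$ generated by its cross gains. If no direct gain lies in $\mathbb F$, then all users can simultaneously achieve the rate $(1/2-o(1))\log\rho$ as $\rho\to\infty$.*

### A. Achievability Proof for Theorem 1

Condition on the cross gains of a slot. The field they generate is countable, so each direct gain of that slot lies outside it with probability one. There are countably many slots, so almost surely Theorem 2 applies to all of them. Coding separately in each of the first $F$ slots, with power $\rho$ in each, gives every user the normalized rate $(1/2-o(1))\log\rho$. By (1), $(1/2,\ldots,1/2)\in\mathcal D_F\subseteq\mathcal D$. ∎

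### B. Proof of Theorem 2

Fix $\epsilon>0$.

**Step 1: The alphabet.** Let $N=K(K-1)$. Let $\mathcal A_n\subset\mathbb F$ be the set of numbers that can be written as a polynomial in the $N$ cross gains, of total degree at most $n$, with integer coefficients of absolute value at most $(2K)^n$. If $a_j,a_j'\in\mathcal A_n$ for all $j$, then for every $k$,

$$
a_k-a_k'\in\mathcal A_{n+1}
\qquad\text{and}\qquad
\sum_{j\ne k}h_{kj}(a_j-a_j')\in\mathcal A_{n+1}. \tag{2}
$$

Indeed, the degree rises by at most one, and the bound on the coefficients by a factor of at most $2(K-1)$.

There are at most $(n+1)^N$ monomials of degree at most $n$, so

$$
3\le|\mathcal A_n|\le\big(2(2K)^n+1\big)^{(n+1)^N}.
$$

Thus $\log|\mathcal A_n|$ is positive and bounded by a polynomial in $n$. It cannot grow by a factor exceeding $1+\epsilon$ at every step. We may therefore fix $n$ so that $\mathcal A=\mathcal A_n$ and $\mathcal B=\mathcal A_{n+1}$ satisfy

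$$
\log|\mathcal B|\le(1+\epsilon)\log|\mathcal A|. \tag{3}
$$

**Step 2: The weights.** If $u,v\in\mathcal B$ and $u\ne0$, then $h_{kk}u+v\ne0$, since otherwise $h_{kk}=-v/u\in\mathbb F$. Let $c>0$ be the smallest modulus of these finitely many numbers, over all $k$, $u$ and $v$.

For an integer $L\ge3$, put $r=\sqrt{2K}\,L\,|\mathcal B|^L/c$. We claim that there are complex weights $\theta_1,\ldots,\theta_L$, each of modulus at most $r$, such that

$$
\Big|\sum_{l=1}^L\theta_l\,(h_{kk}u_l+v_l)\Big|\ge L
\qquad\text{for all $k$ and all }\mathbf u,\mathbf v\in\mathcal B^L\text{ with }\mathbf u\ne\mathbf 0. \tag{4}
$$

Draw the weights independently and uniformly from the disc $|\theta|\le r$. Given a triple $(k,\mathbf u,\mathbf v)$, choose $l$ with $u_l\ne0$ and condition on all weights except $\theta_l$. The sum in (4) is then uniform on a disc of radius at least $cr$. It falls in the disc of radius $L$ about the origin with probability at most

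$$
\frac{L^2}{(cr)^2}=\frac1{2K|\mathcal B|^{2L}}.
$$

There are at most $K|\mathcal B|^{2L}$ triples, so (4) holds with probability at least $1/2$. Fix weights for which it holds.

**Step 3: The rate.** In each channel use, transmitter $j$ selects $\mathbf a_j\in\mathcal A^L$ and sends

$$
X_j=\sum_{l=1}^L\theta_la_{jl}.
$$

The total power is at most $\rho_L=K\big(Lr\max_{a\in\mathcal A}|a|\big)^2$. Since $\mathcal A$, $\mathcal B$ and $c$ do not depend on $L$,

$$
\log\rho_L=2L\log|\mathcal B|+O(\log L). \tag{5}
$$

Take two input tuples $(\mathbf a_1,\ldots,\mathbf a_K)$ and $(\mathbf a_1',\ldots,\mathbf a_K')$ with $\mathbf a_k\ne\mathbf a_k'$. Their noiseless outputs at receiver $k$ differ by the sum in (4), with

$$
\mathbf u=\mathbf a_k-\mathbf a_k'\ne\mathbf 0,\qquad
\mathbf v=\sum_{j\ne k}h_{kj}(\mathbf a_j-\mathbf a_j').
$$

By (2) both vectors lie in $\mathcal B^L$, so the two outputs are at least $L$ apart.

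Receiver $k$ finds a tuple whose noiseless output is nearest to $Y_k$ and keeps its $k$th component $\hat{\mathbf a}_k$. This equals $\mathbf a_k$ whenever $|Z_k|<L/2$, so by Chebyshev's inequality the error probability is at most $4/L^2$. For independent uniform $\mathbf a_1,\ldots,\mathbf a_K$, Fano's inequality gives

$$
I(\mathbf a_k;\hat{\mathbf a}_k)\ge R^{(L)}:=\Big(1-\frac4{L^2}\Big)L\log|\mathcal A|-1.
$$

By the coding theorem, all users can simultaneously achieve the rate $R^{(L)}$ with power $\rho_L$.

For large $\rho$, use the largest $L$ with $\rho_L\le\rho$. Then $L\to\infty$ with $\rho$, and by (5) and (3),

$$
\frac{R^{(L)}}{\log\rho}\ \ge\ \frac{R^{(L)}}{\log\rho_{L+1}}\ \longrightarrow\ \frac{\log|\mathcal A|}{2\log|\mathcal B|}\ \ge\ \frac1{2(1+\epsilon)}.
$$

Since $\epsilon$ was arbitrary, the theorem follows. ∎

### C. Observations on the Model

1. Achievability uses only that each direct gain has a continuous conditional distribution given the cross gains of its own slot. Any joint density is therefore allowed. The slots may also be arbitrarily dependent, or even identical. The bounds $h_{\min}$ and $h_{\max}$ are needed only for the converse.

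2. The answer is unchanged if one requires $F\to\infty$ at each fixed $\rho$ in the i.i.d. model. For a one-slot channel matrix $\mathbf H$, let $g(\mathbf H,\rho)$ be the supremum of $\min_kI(X_k;Y_k)$ over independent, finitely valued inputs whose total power never exceeds $\rho$. As a supremum of continuous functions of $\mathbf H$, it is measurable. By the strong law of large numbers, coding slot by slot almost surely gives each user the limiting rate $\mathbb E\,g(\mathbf H,\rho)$, for all integer $\rho$. The proof above shows that $\liminf_{\rho\to\infty} g(\mathbf H,\rho)/\log\rho\ge1/2$ almost surely, and Fatou's lemma carries this bound over to the expectation.

3. The constant $c$ may be extremely small, so the scheme is not intended for moderate SNR. The earlier schemes have merits beyond Theorem 1 that ours lacks. The receivers in [1] remove interference by linear zero forcing, and [4] gives a useful rate at every SNR.

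## V. Conclusion

The $K/2$ theorem follows from three elementary facts. A continuous random variable avoids a countable field. A polynomially bounded sequence cannot grow exponentially. A random point of a large disc rarely falls in a small one. These facts suffice because the alphabet is fixed before the SNR grows, and additional power is spent only on additional layers with independent weights.

## Appendix: Converse for Theorem 1

Consider codes with $m=FT$ channel uses and vanishing error probability. Choose any two users and label them 1 and 2. Reveal all other messages to their receivers. After subtracting the corresponding signals, these receivers hold the length $m$ sequences

$$
\tilde Y_1=h_{11}X_1+h_{12}X_2+Z_1,\qquad
\tilde Y_2=h_{21}X_1+h_{22}X_2+Z_2,
$$

where products are taken separately in each channel use. The revealed messages are independent of $(W_1,W_2,\tilde Y_1,\tilde Y_2)$. Fano's inequality and the independence of $W_1$ and $W_2$ give

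$$
\begin{aligned}
m(R_1+R_2)-o(m)&\le I(W_1;\tilde Y_1)+I(W_2;\tilde Y_2)\\
&\le I(W_1;\tilde Y_1)+I(W_2;\tilde Y_1,\tilde Y_2\mid W_1)\\
&=I(W_1,W_2;\tilde Y_1)+I(W_2;\tilde Y_2\mid W_1,\tilde Y_1).
\end{aligned} \tag{6}
$$

The average power of $\tilde Y_1$ is at most $1+2h_{\max}^2\rho$. Gaussians maximize differential entropy under a power constraint, so the first term in the last line of (6) is at most $m\log(1+2h_{\max}^2\rho)$.

The second term is the conditional differential entropy of $\tilde Y_2$ given $(W_1,\tilde Y_1)$, minus the differential entropy of $Z_2$. Subtracting a function of $(W_1,\tilde Y_1)$ from $\tilde Y_2$ leaves only noise:

$$
\tilde Y_2-h_{21}X_1-\frac{h_{22}}{h_{12}}\big(\tilde Y_1-h_{11}X_1\big)=Z_2-\frac{h_{22}}{h_{12}}Z_1 .
$$

Each entry on the right has variance at most $1+h_{\max}^2/h_{\min}^2$. The second term is therefore at most $m\log(1+h_{\max}^2/h_{\min}^2)$.

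Hence $R_i+R_j\le\log\rho+O(1)$ for all $i\ne j$, uniformly in $F$. Summing over all pairs, in which each user appears $K-1$ times, gives

$$
R_1+\cdots+R_K\le\frac K2\log\rho+O(1).
$$

Taking $\mathbf w=(1,\ldots,1)$ in (1) yields $d_1+\cdots+d_K\le K/2$ on $\mathcal D$, and so also on every $\mathcal D_F$. ∎
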